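\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\WF}{\mathrm{WF}(\mathcal{M})}
\newcommand{\KPI}{\mathrm{KPI}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\DC}{\forall\alpha\,\Pi^1_\infty\textrm{-}\mathrm{DC}_\alpha}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}
\title{A short construction of initial self-embeddings\\ of models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman proved in 1973 that a countable nonstandard model of $\ZF$ is always isomorphic to a proper rank-initial part of itself. Enayat and McKenzie studied \emph{initial} self-embeddings, whose images need only be transitive, and obtained the three theorems below. We give short proofs of all three, and of the embedding theorems for fragments of set theory on which the last two rest. The usual construction codes a type and applies overspill at every step. Ours applies overspill once, before it starts, and its back and forth steps are the same application of Collection.

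\medskip\noindent\textbf{Theorem A.} \textit{Some countable nonstandard model of $\ZF^-+\WO$ is $\omega$-standard and has the identity as its only initial self-embedding.}

\medskip\noindent\textbf{Theorem B.} \textit{If $\M\models\ZF$ is countable and $\omega$-nonstandard, then $H_{\aleph_1}$, as computed in $L^{\M}$, has a transitive submodel isomorphic to $\M$.}

\medskip\noindent\textbf{Theorem C.} \textit{If $\M\models\ZF^-+\WO+\DC$ is countable and nonstandard, with well-founded part $\WF$, then the following are equivalent.}
\begin{itemize}
\item[(I)] \textit{For some cardinal $\kappa$ of $\M$, $\M\models|w|<\kappa$ for every $w\in\WF$.}
\item[(II)] \textit{The powerset axiom holds in $\WF$.}
\item[(III)] \textit{Whenever $n\in\omega$ and $b\in M$, some proper initial self-embedding $j$ of $\M$ has $b\in\mathrm{rng}(j)$ and $j[\M]\prec_n\M$.}
\end{itemize}
\end{abstract}

\tableofcontents

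\section{Introduction}

Friedman's self-embedding theorem \cite{Fri} provides a proper rank-initial self-embedding of any countable nonstandard model of $\ZF$. Gorbow \cite{Gor} developed the method for weaker theories that retain the powerset axiom. Enayat and McKenzie \cite{EM} adapted it to theories without that axiom, where the appropriate requirement is that the image be transitive. They found that the existence of such embeddings depends on the well-founded part of the model, and Theorem C describes the dependence.

The difficult part of Theorems B and C is the back-and-forth construction in \cite[Theorem 5.3]{EM}.\footnote{References to numbered items of \cite{EM} follow the arXiv version.} Each step of that construction codes, in the standard system, a type with parameters from the well-founded part. It cuts the code down to each standard $V_\alpha$, transfers these approximations to the other side, and realises the type by overspill. The back step and the forth step need different arguments. The construction also needs coding lemmas and a preliminary proof that the well-founded part satisfies Power Kripke--Platek set theory. The related argument with infinitary formulae in \cite[Lemma 3.1]{Ena} likewise codes a type and overspills at each step.

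Here we replace this machinery with one recursive definition made inside the model. We assign an $\alpha$-type to each pair consisting of a transitive set and a finite sequence from it. The type records the outcomes of two kinds of move: lengthening the sequence, and \emph{shrinking the transitive set}. Because of the second move, Collection alone extends a partial embedding in either direction, at the cost of lowering $\alpha$ twice (Lemma \ref{step}). A nonstandard ordinal can be lowered infinitely often, so the construction never stops.

Our types are a variant of the back-and-forth invariants of Fra\"{\i}ss\'e, Scott and Karp; see \cite[Chapter VII]{Bar}. Running a back-and-forth argument down an ill-founded ordinal is also a familiar device, closely related to Nadel's work \cite{Nad}. What we add is the shrinking move and the invariant in Definition \ref{good}, which apply that device to initial embeddings of the whole universe. The short arguments in Sections 3 and 4 are standard or are condensed from \cite{EM}. No result of that paper is assumed.

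Theorems A, B and C appear as Theorems \ref{A}, \ref{B} and \ref{C}. The general embedding theorems \cite[Theorems 5.3--5.5]{EM} are recovered in Theorems \ref{contained} and \ref{prescribed}. The same construction answers \cite[Question 6.2]{EM}: every countable $\omega$-nonstandard model of $\KPI$ has a proper initial self-embedding (Theorem \ref{KPI}).

\section{Preliminaries}

Our metatheory is $\mathrm{ZFC}$. The universe of a structure $\M$ is $M$, and for $a\in M$ we put $a^*=\{x\in M\mid\M\models x\in a\}$. The symbol $\prec_n$ denotes $\Sigma_n$-elementarity. The scheme of $\Gamma$-Foundation says that each nonempty class defined by a formula in $\Gamma$, with parameters, has an $\in$-minimal member. We use the following theories and axioms.

\begin{itemize}
\item $\KPI$ consists of Extensionality, Emptyset, Pair, Union, Infinity, ``every set is included in a transitive set'', $\Delta_0$-Separation, $\Delta_0$-Collection and $\Pi_1$-Foundation.
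\item $T_n$ is $\KPI+\Pi_n\textrm{-Collection}+\Pi_{n+1}\textrm{-Foundation}$. Thus $T_0$ is $\KPI$.
\item $\ZF^-$ is $\KPI$ with full Separation and Collection.
\item $\WO$ says that every set has a well-ordering.
\item $\DC$ says, for each formula $\phi$ with parameters and every ordinal $\alpha$: if $\exists y\,\phi(g,y)$ for all sequences $g$ of length less than $\alpha$, then some sequence $f$ of length $\alpha$ satisfies $\phi(f{\upharpoonright}\beta,f(\beta))$ for all $\beta<\alpha$.
\end{itemize}

Over $\KPI$, $\Sigma_{n+1}$-Separation implies $\Pi_{n+1}$-Foundation. So $T_n+\Sigma_{n+1}$-Separation is the theory $\KPI+\Pi_n\textrm{-Collection}+\Sigma_{n+1}\textrm{-Separation}$ used in \cite{EM}, and it is a subtheory of $\ZF^-$. A reader interested only in Theorems A, B and C may work in $\ZF^-$ throughout and ignore all remarks on complexity.

We need three standard facts about $T_n$. See \cite[Sections I.4, I.6 and III.1]{Bar} for the usual proofs, and \cite{FLW} for fragments of Kripke--Platek set theory.
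\begin{itemize}
\item Up to equivalence, $\Sigma_{n+1}$ and $\Pi_{n+1}$ are closed under bounded quantification. The schemes of $\Sigma_{n+1}$-Collection and $\Delta_{n+1}$-Separation hold.
\item Recursion with a total $\Sigma_{n+1}$ operation defines a total $\Sigma_{n+1}$ function. (The only class induction needed is on the $\Sigma_{n+1}$ statement that an approximation exists.) In particular, the rank function $\rho$ is available.
\item There is a parameter-free $\Delta_{n+1}$ class $S_n$ such that $\phi(\vec a)\leftrightarrow\seq{\ulcorner\phi\urcorner,\seq{\vec a}}\in S_n$ for each $\Sigma_n$-formula $\phi$.
\end{itemize}

\begin{definition}
A self-embedding $j$ of $\M$ is an isomorphism from $\M$ onto a substructure $j[\M]$ of $\M$. It is \textbf{initial} if $j(a)^*\subseteq\mathrm{rng}(j)$ for all $a\in M$, and \textbf{proper} if $\mathrm{rng}(j)\neq M$.
\end{definition}

An initial self-embedding $j$ preserves $\Delta_0$-formulae and satisfies $j(a)^*=j[a^*]$. By Extensionality,
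\begin{equation}\label{fix}
\textrm{if $j$ fixes every member of $a^*$, then $j(a)=a$.}
\end{equation}

The following classical theorems are used only for Theorem A and Theorem B, respectively.

\begin{theorem}[Boundedness; {\cite[Theorem 31.1]{Kec}}]\label{bound}
A well-founded analytic relation on a standard Borel space has countable rank.
\end{theorem}

\begin{theorem}[L\'evy--Shoenfield; see \cite{BF}]\label{LS}
For each $\Delta_0$-formula $\phi$, $\ZF$ proves that if $\vec a\in H^L_{\aleph_1}$ and $\exists\vec x\,\phi(\vec x,\vec a)$, then $(\exists\vec x\in H^L_{\aleph_1})\,\phi(\vec x,\vec a)$.
\end{theorem}

\section{The well-founded part}

Let $\M\models\KPI$. Its \emph{well-founded part} $\WF$ consists of the elements at which no infinite descending $\in^{\M}$-sequence begins. We may therefore argue by external $\in$-induction on $\WF$, and for every $a\in M$,
\begin{equation}\label{wf}
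a\in\WF\quad\textrm{if and only if}\quad a^*\subseteq\WF.
\end{equation}
In particular, $\WF$ is closed under forming pairs and subsets in $\M$. By (\ref{fix}) and induction, every initial self-embedding fixes $\WF$ pointwise.

An ordinal of $\M$ is \emph{standard} if it lies in $\WF$. The model is \emph{nonstandard} if $\WF\ne M$, and \emph{$\omega$-standard} if $\omega^{\M}$ is standard. Elements of $\WF$ have standard rank, by induction. Other elements have nonstandard rank, since a descending $\in$-sequence has descending ranks. As in \cite{EM}, we call $\WF$ \emph{contained} if $\WF\subseteq W^*$ for some $W\in M$. In that case $\M$ is nonstandard, since $W\notin W^*$.

\begin{lemma}[Overspill]\label{overspill}
Let $\M\models T_n$ be nonstandard. Assume that $\M$ satisfies $\Sigma_{n+1}$-Separation or is $\omega$-nonstandard. If a $\Pi_{n+1}$-formula $\theta$, with parameters, holds of all standard ordinals, then it holds of a nonstandard ordinal.
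\end{lemma}

\begin{proof}
Let $\delta$ be a nonstandard ordinal. In the first case, $\{\alpha<\delta\mid\theta(\alpha)\}$ is a set of $\M$. If its members were exactly the standard ordinals, it would be a standard ordinal by (\ref{wf}), and so a member of itself. In the second case, choose $\delta<\omega^{\M}$ and take the least $i\le\delta$ with $\theta(\delta-i)$. Then $\delta-i$ is the largest number up to $\delta$ satisfying $\theta$, so it is nonstandard.
\end{proof}

The next two lemmas, with the ideas of their proofs, are \cite[Lemmas 3.11 and 3.12]{EM}.

\begin{lemma}\label{power}
If $\M\models\ZF^-+\WO+\DC$ satisfies condition \textup{(I)} of Theorem C, then $\WF\models\mathrm{Powerset}$.
\end{lemma}

\begin{proof}
Let $\kappa$ witness (I), and suppose that $a\in\WF$ has no powerset in $\M$. Then every sequence in $\M$ omits some subset of $a$, so dependent choice gives a $\kappa$-sequence of distinct subsets of $a$. Its range has size $\kappa$ and lies in $\WF$ by (\ref{wf}), a contradiction. Thus $\mathcal{P}(a)$ exists in $\M$, and it lies in $\WF$ by (\ref{wf}).
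\end{proof}

\begin{lemma}\label{cont}
If $\M\models\ZF^-$ is nonstandard and $\WF\models\mathrm{Powerset}$, then $\WF$ is contained.
\end{lemma}

\begin{proof}
In $\M$, let $V_\alpha$ be the class of sets of rank less than $\alpha$. It suffices to find a nonstandard $\beta$ for which $V_\beta$ is a set, so we may assume that some $V_\alpha$ is a proper class. By Collection, the least such $\alpha$ is a successor $\beta+1$. Then $V_\beta$ is a set with no powerset. If $\beta$ were standard, $V_\beta$ and all its subsets would lie in $\WF$, and its powerset in $\WF$ would be its powerset in $\M$. Hence $\beta$ is nonstandard.
\end{proof}

\section{Ruling out initial self-embeddings}

The obstruction found in \cite[Theorem 4.4]{EM} is that an initial self-embedding cannot move a set once it fixes a code for that set.

\begin{lemma}\label{rigid}
Let $j$ be an initial self-embedding of $\M\models\KPI$ that fixes $a^*$ pointwise. If, in $\M$, the set $x$ belongs to a transitive set that injects into $a$, then $j(x)=x$.
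\end{lemma}

\begin{proof}
In $\M$, take a bijection $f$ from some $e\subseteq a$ onto a transitive set containing $x$, and let $r=\{\seq{u,v}\in e\times e\mid f(u)\in f(v)\}$. Repeated use of (\ref{fix}) shows that $j$ fixes $e$ and $r$. The $\Delta_0$ condition
\[
g\textrm{ is a function on }e\quad\textrm{and}\quad(\forall v\in e)\ g(v)=\{g(u)\mid\seq{u,v}\in r\}
\]
holds of $f$, and hence of $j(f)$. If these functions differed, a point $v$ of disagreement with $f(v)$ $\in$-minimal would contradict the displayed equation. So $j(f)=f$. Writing $x=f(v)$, we get $j(x)=j(f)(j(v))=f(v)=x$.
\end{proof}

\begin{corollary}\label{only}
If $\M\models\ZF^-+\WO$ fails condition \textup{(I)} of Theorem C, then the identity is its only initial self-embedding.
\end{corollary}

\begin{proof}
Every transitive set of $\M$ injects, in $\M$, into some $a\in\WF$. Every initial self-embedding fixes $a^*$ pointwise, so Lemma \ref{rigid} applies.
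\end{proof}

\begin{theorem}\label{A}
There is a countable, nonstandard, $\omega$-standard model of $\ZF^-+\WO$ whose only initial self-embedding is the identity.
\end{theorem}

\begin{proof}
Let $U$ be $\ZF^-$ together with ``every set injects into $\omega$''. This theory proves $\WO$, and (I) fails in all its $\omega$-standard models. By Corollary \ref{only}, we need only show that some countable $\omega$-standard model of $U$ is ill-founded.

We use the usual boundedness argument. The relations $E$ on $\omega$ for which $\seq{\omega,E}$ is an $\omega$-standard model of $U$ form a Borel set $X$. If all were well-founded, then the Borel relation on $X\times\omega$ that puts $\seq{E,k}$ below $\seq{E,m}$ when $k\mathrel{E}m$ would be well-founded. Its rank would be countable by Theorem \ref{bound}. But the countable elementary submodels of $H_{\aleph_1}$ are models of $U$, and their heights are unbounded in $\omega_1$.
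\end{proof}

\begin{example}
\normalfont Let $\M$ be a countable $\omega$-nonstandard model of $U$. Its well-founded part is contained, as $V_\omega^{\M}$ shows, so it has proper initial self-embeddings by Theorem \ref{contained} below. By Lemma \ref{rigid}, none of them fixes $(\omega^{\M})^*$ pointwise. Thus the conclusion $j(b)=b$ of that theorem cannot be improved to fixing $b^*$ pointwise, which answers \cite[Question 6.1]{EM} negatively.
\end{example}

\section{Building initial self-embeddings}

Fix $n\in\omega$ and $\M\models T_n$. The definitions in this section are made inside $\M$. The \emph{diagram} of a finite sequence $s$ is
\[
d(s)=\bigl\langle\{\seq{i,k}\mid s_i=s_k\},\ \{\seq{i,k}\mid s_i\in s_k\},\ \{i\mid s_i\in S_n\}\bigr\rangle,
\]
where $i$ and $k$ range over $\mathrm{dom}(s)$. It determines the length of $s$.

\begin{definition}\label{type}
A \textbf{position} is a pair $\seq{C,s}$ in which $C$ is a transitive set and $s$ is a finite sequence of members of $C$. There are two kinds of \textbf{move} from $\seq{C,s}$:
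\begin{itemize}
\item \textbf{append} some $x\in C$, reaching $\seq{C,s\cat x}$;
\item \textbf{shrink} to a position $\seq{C',s}$ with $C'\in C$.
\end{itemize}
The \textbf{$\alpha$-type} of a position is defined by recursion on the ordinal $\alpha$:
\[
\tau_\alpha(C,s)=\bigl\langle d(s),\ \{\seq{\beta,\tau_\beta(\pi)}\mid\beta<\alpha\textrm{ and $\pi$ is one move from }\seq{C,s}\}\bigr\rangle.
\]
\end{definition}

The following \emph{matching property} is immediate. If two positions have the same $\alpha$-type and $\beta<\alpha$, then any move from either one is matched by a move from the other, in the sense that the resulting positions have the same $\beta$-type. The two moves are of the same kind, because diagrams determine lengths.

\begin{lemma}\label{small}
The function $\tau$ is well defined and has a parameter-free $\Delta_{n+1}$ graph. If $\alpha$ and the length of $s$ are standard, then $\tau_\alpha(C,s)\in\WF$.
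\end{lemma}

\begin{proof}
For transitive $E$, the positions $\seq{C,s}$ with $C\in E$ form a set closed under moves. The restrictions of the $\tau_\alpha$ to this set are given by a $\Sigma_{n+1}$ recursion, uniformly in $E$. By induction on $\alpha$, the values do not depend on $E$. So $\tau$ is defined at all ordinals and positions and has a $\Sigma_{n+1}$ graph, which is therefore $\Delta_{n+1}$. The second assertion follows from (\ref{wf}) by external induction on $\alpha$, since the diagram of a sequence of standard length lies in $\WF$.
\end{proof}

We can now state the invariant of the construction. Fix a transitive set $B$ of $\M$, which is to contain the image of the embedding.

\begin{definition}\label{good}
A pair $(s,t)$ of finite sequences is \textbf{$\alpha$-good} (for $B$) if for every position $\seq{C,s}$ there is a position $\seq{D,t}$ with $D\in B$ and $\tau_\alpha(C,s)=\tau_\alpha(D,t)$. If $\seq{C,s}$ is a position for which there is no such $D$, we call $C$ a \textbf{counterexample}.
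\end{definition}

Being a counterexample is $\Delta_{n+1}$, and being $\alpha$-good is $\Pi_{n+1}$. Every $s$ occurs in some position. Hence, if $(s,t)$ is $\alpha$-good, then $d(s)=d(t)$ and all terms of $t$ lie in $B$.

\begin{lemma}\label{step}
The following holds in $\M$. Suppose that $(s,t)$ is $\alpha$-good and $\gamma<\beta<\alpha$.
\begin{itemize}
\item[(a)] For every $x$ there is $y$ such that $(s\cat x,t\cat y)$ is $\gamma$-good.
\item[(b)] For every $i\in\mathrm{dom}(t)$ and $y\in t_i$ there is $x$ such that $(s\cat x,t\cat y)$ is $\gamma$-good.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=\{x\}\times B$ in case (a), and $Q=s_i\times\{y\}$ in case (b). Suppose that for every $\seq{u,v}\in Q$ there is a counterexample to the $\gamma$-goodness of $(s\cat u,t\cat v)$. By Collection, some transitive set $C$ contains such a counterexample for each member of $Q$. We may assume that $C$ also contains the terms of $s$ and, in case (a), the set $x$. Choose $D\in B$ with $\tau_\alpha(C,s)=\tau_\alpha(D,t)$.

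In case (a), append $x$ to $s$. The matching move appends to $t$ a member of $D\subseteq B$. In case (b), append $y\in t_i\subseteq D$ to $t$. The matching move appends to $s$ a member of $s_i$, since the resulting diagrams agree. Either way we obtain $\seq{u,v}\in Q$ with
\[
\tau_\beta(C,s\cat u)=\tau_\beta(D,t\cat v).
\]
Now shrink $C$ to a counterexample $C'\in C$ for $\seq{u,v}$. The matching move gives $D'\in D\subseteq B$ with
\[
\tau_\gamma(C',s\cat u)=\tau_\gamma(D',t\cat v),
\]
contradicting the choice of $C'$.
\end{proof}

\begin{theorem}\label{main}
Let $\M\models T_n$ be countable, let $B$ be a transitive set of $\M$, and let $b,c\in M$. Suppose that $(\seq b,\seq c)$ is $\alpha$-good for some nonstandard ordinal $\alpha$. Then $\M$ has a proper initial self-embedding $j$ with $j(b)=c$, $\mathrm{rng}(j)\subseteq B^*$ and $j[\M]\prec_n\M$.
\end{theorem}

\begin{proof}
Externally, choose ordinals $\alpha=\alpha_0>\alpha_1>\cdots$ of $\M$, and list $M\times\{0,1\}$ so that each pair occurs infinitely often. Start with $(\seq b,\seq c)$. At stage $k$ we have an $\alpha_{2k}$-good pair $(s,t)$, which we extend to an $\alpha_{2k+2}$-good pair as follows. Let $\seq{m,e}$ be entry $k$ of the list. If $e=1$ and $m$ is a member, in $\M$, of a term of $t$, apply Lemma \ref{step}(b) with $y=m$. Otherwise apply Lemma \ref{step}(a) with $x=m$.

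This produces infinite sequences $\seq{s_i\mid i\in\omega}$ and $\seq{t_i\mid i\in\omega}$. Put $j(s_i)=t_i$. The entries $\seq{m,0}$ ensure that $j$ has domain $M$. Since the diagrams agree at every stage, $j$ is a well-defined embedding that preserves $S_n$ and its complement. The entries $\seq{m,1}$ ensure that $j$ is initial. Its range lies in $B^*$ and therefore omits $B$.

Finally, let $\phi$ be $\Sigma_n$. Being initial, $j$ sends $\seq{\ulcorner\phi\urcorner,\seq{\vec a}}$ to $\seq{\ulcorner\phi\urcorner,\seq{j(\vec a)}}$. Hence
\[
\M\models\phi(j(\vec a))\iff\M\models\phi(\vec a)\iff j[\M]\models\phi(j(\vec a)).\qedhere
\]
\end{proof}

It remains to find a good pair from which to start. The next result gives \cite[Theorem 5.5]{EM}.

\begin{theorem}\label{contained}
Let $\M$ be a countable model of $T_n+\Sigma_{n+1}$-Separation whose well-founded part is contained. For every $b\in M$ there is a proper initial self-embedding $j$ of $\M$ with $j(b)=b$ and $j[\M]\prec_n\M$.
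\end{theorem}

\begin{proof}
Let $\WF\subseteq W^*$. In $\M$, use Separation to form the set of pairs $\seq{\alpha,w}\in W$ such that $w=\tau_\alpha(C,\seq b)$ for some $C$. By Collection, there is a transitive set $B$ containing such a $C$ for each of these pairs. When $\alpha$ is standard, every pair $\seq{\alpha,\tau_\alpha(C,\seq b)}$ belongs to $W$ by Lemma \ref{small}, so $(\seq b,\seq b)$ is $\alpha$-good for $B$. By Lemma \ref{overspill} it is $\alpha$-good for a nonstandard $\alpha$, and Theorem \ref{main} applies.
\end{proof}

\begin{theorem}\label{C}
Conditions \textup{(I)}, \textup{(II)} and \textup{(III)} of Theorem C are equivalent for every countable nonstandard model of $\ZF^-+\WO+\DC$.
\end{theorem}

\begin{proof}
Lemma \ref{power} gives (I)$\Rightarrow$(II). Lemma \ref{cont} and Theorem \ref{contained} give (II)$\Rightarrow$(III). Corollary \ref{only} gives (III)$\Rightarrow$(I).
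\end{proof}

We next allow $B$ and the image of $b$ to be prescribed. The following includes both \cite[Theorem 5.3]{EM} and \cite[Theorem 5.4]{EM}.

\begin{theorem}\label{prescribed}
Let $\M\models T_n$ be countable and nonstandard. Assume that $\M$ satisfies $\Sigma_{n+1}$-Separation or is $\omega$-nonstandard. Let $B$ be a transitive set of $\M$ and let $b,c\in M$. Suppose that for every $\Pi_n$-formula $\phi$ and every $a\in\WF$,
\begin{equation}\label{hyp}
\M\models\exists\vec x\,\phi(\vec x,a,b)\rightarrow(\exists\vec x\in B)\,\phi(\vec x,a,c).
\end{equation}
Then $\M$ has a proper initial self-embedding $j$ with $j(b)=c$, $\mathrm{rng}(j)\subseteq B^*$ and $j[\M]\prec_n\M$. If $\M$ is $\omega$-nonstandard, it suffices to assume \textup{(\ref{hyp})} for formulae without the parameter $a$.
\end{theorem}

\begin{proof}
Let $\alpha$ be standard and let $\seq{C,\seq b}$ be a position. By Lemma \ref{small}, $a=\seq{\alpha,\tau_\alpha(C,\seq b)}$ lies in $\WF$. The statement
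\[
\seq{x,\seq z}\textrm{ is a position and }y=\seq{\beta,\tau_\beta(x,\seq z)}\textrm{ for some ordinal }\beta
\]
can be written as $\exists\vec u\,\phi(x,\vec u,y,z)$ with $\phi$ in $\Pi_n$. It holds of $(x,y,z)=(C,a,b)$, so (\ref{hyp}) gives $D\in B^*$ such that it holds of $(D,a,c)$. Thus $(\seq b,\seq c)$ is $\alpha$-good for every standard $\alpha$. Apply Lemma \ref{overspill} and Theorem \ref{main}.

If $\M$ is $\omega$-nonstandard, each $a\in\WF$ is a standard hereditarily finite set, and so has a $\Delta_0$ definition. It can then be included among the witnesses $\vec x$.
\end{proof}

\begin{theorem}\label{B}
Every countable $\omega$-nonstandard $\M\models\ZF$ has an initial self-embedding whose range lies in $B^*$, where $B=(H^L_{\aleph_1})^{\M}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{prescribed} with $n=0$ and $b=c=\emptyset$. Since $\WF\subseteq B^*$, Theorem \ref{LS} gives (\ref{hyp}).
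\end{proof}

In an $\omega$-nonstandard model, a suitable $B$ can also be found by counting. This lowers the assumption of $\Pi_{n+2}$-Foundation in \cite[Theorem 5.13]{EM} to $\Pi_{n+1}$-Foundation. The case $n=0$ answers \cite[Question 6.2]{EM}, and is an analogue of the self-embedding theorem for $\mathrm{I}\Sigma_1$ \cite{DP,Res}.

\begin{theorem}\label{KPI}
Let $\M\models T_n$ be countable and $\omega$-nonstandard. For every $b\in M$ there is a proper initial self-embedding $j$ of $\M$ with $j(b)=b$ and $j[\M]\prec_n\M$.
\end{theorem}

\begin{proof}
Work in $\M$. In $\KPI$, a finite set has a finite powerset, obtained by a $\Sigma_1$ operation. The diagrams of sequences of length $\ell$ lie in the finite set $G_\ell=\mathcal{P}(\ell\times\ell)\times\mathcal{P}(\ell\times\ell)\times\mathcal{P}(\ell)$. By recursion on $k\in\omega$, simultaneously for all $\ell\in\omega$, put
\[
F_k(\ell)=G_\ell\times\mathcal{P}\Bigl(\bigcup_{m<k}\{m\}\times\bigl(F_m(\ell)\cup F_m(\ell+1)\bigr)\Bigr).
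\]
By induction on $k$, the set $F_k(\ell)$ is finite and contains $\tau_k(C,s)$ whenever $s$ has length $\ell$.

Fix a nonstandard $k<\omega^{\M}$. Consider the $\Pi_{n+1}$ statement that there is no sequence of $m$ positions of the form $\seq{C,\seq b}$ with pairwise distinct $k$-types. It fails for $m=0$ and holds for $m=|F_k(1)|+1$. Take the least $m$ for which it holds, and such a sequence of length $m-1$. By maximality, this sequence realises every type $\tau_k(C,\seq b)$. Let $B$ be a transitive set containing the first coordinates of its positions. Then $(\seq b,\seq b)$ is $k$-good for $B$, and Theorem \ref{main} applies.
\end{proof}

\section{Questions}

\noindent\textbf{Question 6.1.} \textit{Does Theorem \ref{contained} hold without $\Sigma_{n+1}$-Separation?}
\begin{itemize}
\item We use that scheme only to find the first good pair. Theorem \ref{KPI} removes it for $\omega$-nonstandard models.
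\end{itemize}

\noindent\textbf{Question 6.2.} \textit{Does Theorem C hold without the dependent choice scheme?}
\begin{itemize}
\item This is closely related to \cite[Question 6.3]{EM}. Our only use of the scheme is in Lemma \ref{power}.
\end{itemize}

\begin{thebibliography}{FLW}

\bibitem[Bar]{Bar} Barwise, Jon. \emph{Admissible Sets and Structures}. Springer, 1975.

\bibitem[BF]{BF} Barwise, Jon; and Fisher, Edward. ``The Shoenfield absoluteness lemma''. \emph{Israel Journal of Mathematics} 8 (1970), 329--339.

\bibitem[DP]{DP} Dimitracopoulos, Costas; and Paris, Jeff. ``A note on a theorem of H.~Friedman''. \emph{Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik} 34 (1988), 13--17.

\bibitem[Ena]{Ena} Enayat, Ali. ``Condensable models of set theory''. arXiv:1910.04029.

\bibitem[EM]{EM} Enayat, Ali; and McKenzie, Zachiri. ``Initial self-embeddings of models of set theory''. arXiv:1906.02873.

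\bibitem[Fri]{Fri} Friedman, Harvey. ``Countable models of set theories''. \emph{Cambridge Summer School in Mathematical Logic}, Lecture Notes in Mathematics 337. Springer, 1973, 539--573.

\bibitem[FLW]{FLW} Friedman, Sy-David; Li, Wei; and Wong, Tin Lok. ``Fragments of Kripke--Platek set theory and the metamathematics of $\alpha$-recursion theory''. \emph{Archive for Mathematical Logic} 55 (2016), 899--924.

\bibitem[Gor]{Gor} Gorbow, Paul K. ``Rank-initial embeddings of non-standard models of set theory''. arXiv:2106.08724.

\bibitem[Kec]{Kec} Kechris, Alexander S. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Nad]{Nad} Nadel, Mark. ``Scott sentences and admissible sets''. \emph{Annals of Mathematical Logic} 7 (1974), 267--294.

\bibitem[Res]{Res} Ressayre, Jean-Pierre. ``Nonstandard universes with strong embeddings, and their finite approximations''. \emph{Logic and Combinatorics}, Contemporary Mathematics 65. American Mathematical Society, 1987, 333--358.

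\end{thebibliography}

\end{document}
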